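\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\Om{\mathscr{O}}
\def\Eig{\mathscr{E}}
\def\mm{\mathfrak{m}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
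\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Cartan Heegner points and conics]{Heegner points on Cartan non-split curves by counting points on conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartan curves, Heegner points}
\subjclass[2020]{Primary: 11G05, Secondary: 11F30}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve of conductor $N^2m$, with $N$ odd,
square-free and prime to $m$. Kohen and Pacetti parametrized $E$ by a Cartan
non-split curve, described the Fourier expansion of the attached modular form,
and obtained a Heegner system for each imaginary quadratic field in which the
primes of $N$ are inert and those of $m$ split. We give a short proof of these
results. The parametrization is a finite sum of values of the classical one,
and a count of points on conics shows that it can be chosen non-constant. The
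proof uses no isogeny theorem and no representation theory, and it allows $E$
to have complex multiplication.
\end{abstract}

\maketitle

\section*{Introduction}
Let $E/\QQ$ be an elliptic curve of conductor $N^2m$, where $N$ is odd,
square-free and prime to $m$. Let $K$ be an imaginary quadratic field
satisfying the \emph{Cartan-Heegner hypothesis}: the primes dividing $N$ are
inert in $K$ and those dividing $m$ split. If $N>1$, the curve $X_0(N^2m)$
carries no Heegner points for $K$, and one turns to the curve
$X^\varepsilon_{ns}(N,m)$, which has Cartan non-split level at $N$ and level
$\Gamma_0(m)$ at $m$.

The main result of Kohen and Pacetti \cite{KP} is that this curve produces a
Heegner system on $E$, through a map that can be computed. It has three parts.
\begin{itemize}
\item There is a non-constant Hecke equivariant map
$X^\varepsilon_{ns}(N,m)\to E$ over $\QQ$, and the attached eigenform is unique
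up to a scalar (Theorem~\ref{thm:param} below).
\item This eigenform has a rational normalization with coefficients in the
$N$-th cyclotomic field. It is a combination of twists of the newform of $E$
and of the forms of lower level attached to them (Theorem~\ref{thm:fourier}).
\item The images of the CM points form a Heegner system
(Theorem~\ref{thm:heegner}).
\end{itemize}

The proof in \cite{KP} starts from the Chen-Edixhoven isogeny theorem, which
rests on the trace formula \cite{Chen} or on the representation theory of
$\GL_2(\FF_p)$ \cite{Edi}. It goes on with a comparison of Hecke rings,
Rajan's strong multiplicity one theorem, Serre's open image theorem and
Hilbert's Theorem 90, and two of these steps exclude complex multiplication.
Other routes are known. The parametrization can be obtained from automorphic
representations and local test vectors \cite{GP,Zh,CCL}. In prime level,
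Mercuri and Schoof \cite{MSc} find the Fourier expansions from the
classification of the representations of $\GL_2(\FF_p)$, with a different trace
map for each type.

The works closest to ours use explicit correspondences. Chen \cite{Chen2}
showed that a trace map induces the isogeny for the normalizers of the Cartan
groups. Kohen \cite{Ko} applied this trace to CM points, and found that it
gives zero when the Atkin-Lehner sign at $p$ is $-1$. Chen and Salari Sharif
\cite{CS}, extending an argument of Birch and Zagier, treated the Cartan groups
themselves. They form a weighted sum of double coset operators and show that it
has maximal rank, by computing circulant determinants modulo a prime above $p$.
A related local question is studied by Vatsal \cite{Va}.

We use the same double coset operators, but we ask less of them. To parametrize
one curve $E$ no isogeny is needed: it is enough that \emph{some} operator does
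not kill its newform. This follows by looking at a point where a function on a
finite set is largest, and it comes down to the inequality $p^2-p+1<p^2$. The
resulting map is a sum of values of the parametrization by $X_0(N^2m)$, so it
inherits from the latter its field of definition, its Hecke eigenvalues and its
sign. The Fourier expansion is then read off the Tate curve. No distinction
between local types or local signs is made.

The count behind this inequality is not new. In other coordinates it is
Proposition 8 of Meagher and Spiga's work on derangements in $\PGL_2(\FF_q)$
\cite{MSp}, and Proposition~\ref{prop:key}(1) below is essentially their
Proposition 9. They deduce it by estimates with the character table, which the
maximum argument replaces. We also borrow the moduli problem of \cite{KP},
Gelfand's symmetry trick, and the classical proof of the norm relations
\cite{Gr,Dar}. No result of \cite{KP} is used. What we assume is the modularity
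of $E$, the theory of newforms, the standard models of modular curves over
$\QQ$, and the main theorem of complex multiplication.

The first section contains the argument modulo one prime. The second passes to
general levels and treats the parametrization and its Fourier expansion. The
third constructs the Heegner systems, and records what follows from them by the
theorems of Kolyvagin and Zhang, which are quoted here as they are in
\cite{KP}. The last one writes the construction on the upper half plane. Three
small corrections to the statements of \cite{KP} are pointed out in
Remarks~\ref{rem:types} and~\ref{rem:units}.

\section{Trace operators of prime level}
\noindent{\bf Notations and conventions:} $N$ is an odd square-free integer,
and $\varepsilon\in\ZZ/N$ is a non-square modulo each prime dividing $N$. For
$\delta\in\{1,\varepsilon\}$ we put
\[
S_\delta=\{x\in\M_2(\ZZ/N)\;:\;\Tr x=0,\ x^2=\delta\}.
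\]
Giving $x\in S_1$ is the same as giving the two complementary cyclic subgroups
$L_\pm(x)=\ker(x\mp1)$ of order $N$.

\subsection{Definition}
Let $s\in\ZZ/N$. For complex valued functions $F$ on $S_1$ and $H$ on
$S_\varepsilon$, define functions on $S_\varepsilon$ and $S_1$ respectively by
\[
(R_sF)(y)=\sum_{\substack{x\in S_1\\ \Tr(xy)=s}}F(x),\qquad
(R'_sH)(x)=\sum_{\substack{y\in S_\varepsilon\\ \Tr(xy)=s}}H(y).
\]

\begin{definition}
A function on $S_1$ is \emph{balanced} if, for every prime $p\mid N$, it sums
to zero on each set of $p$ elements obtained by fixing $x$ modulo $N/p$ and
fixing either $L_+(x)$ or $L_-(x)$ modulo $p$.
\end{definition}

\subsection{Non-vanishing}
For the rest of this section $N=p$ is prime. On matrices of trace zero,
$x\mapsto x^2=-\det x$ is a non-degenerate ternary quadratic form, with
bilinear form $\Tr(xy)$. For $d$ of trace zero, let $\nu_\delta(d)$ be the
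number of $x\in S_\delta$ with $\Tr(dx)=0$.

\begin{lemma}\label{lemma:count}
\leavevmode
\begin{enumerate}
\item If $d$ is invertible, then $\nu_\delta(d)=p\pm1$.
\item The set $S_\varepsilon$ has $p^2-p$ elements, and the difference of two
distinct ones is invertible.
\item The set $S_1$ has $p^2+p$ elements. Let $x\ne x'$ be two of them. If they
have the same $L_+$ or the same $L_-$, then $\nu_\varepsilon(x-x')=0$.
Otherwise $x-x'$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The plane $d^\perp$ is non-degenerate. Hence $x^2=\delta$ defines in it a
smooth conic, which has $p+1$ projective points, $0$ or $2$ of them at
infinity.

(2) Fix a vector $v\neq0$. An element $y\in S_\varepsilon$ has no eigenvector
and sends $yv$ to $\varepsilon v$. So $y\mapsto yv$ is a bijection from
$S_\varepsilon$ onto $\FF_p^2\setminus\FF_pv$. As $v$ is arbitrary, both claims
follow.

(3) There are $(p+1)p$ ordered pairs of distinct lines. Choose a basis with
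$x'=\diag(1,-1)$ and write $x=\mat{a}{b}{c}{-a}$, where $a^2+bc=1$. Then
$\det(x-x')=2a-2$. This vanishes exactly when $a=1$ and $bc=0$, that is, when
$x$ and $x'$ share $L_+$ or $L_-$. In that case $x-x'$ is strictly triangular,
so a matrix orthogonal to it is triangular and cannot lie in $S_\varepsilon$.
\end{proof}

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item If $F$ is balanced and $R_sF=0$ for all $s$, then $F=0$.
\item If $R'_sH=0$ for all $s$, then $H=0$.
\item $R_sR'_t=R_tR'_s$ for all $s,t$.
\end{enumerate}
\end{prop}

The first item will give the parametrization. The other two will give its
uniqueness.

\begin{proof}
(1) Let $|F|$ attain its maximum at $x_1$. A balanced function has total sum
zero, so
\[
0=\sum_{y\in S_\varepsilon}(R_{\Tr(x_1y)}F)(y)-p\sum_{x\in S_1}F(x)
 =\sum_{x\in S_1}\bigl(\nu_\varepsilon(x-x_1)-p\bigr)F(x).
\]
We evaluate the last sum with Lemma~\ref{lemma:count}. The term $x=x_1$ is
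$(p^2-2p)F(x_1)$. The $p-1$ other points with $L_+(x)=L_+(x_1)$ have
coefficient $-p$ and their values add up to $-F(x_1)$, so they contribute
$pF(x_1)$. The same holds for $L_-$. The remaining $p^2-p+1$ points have
coefficient $\pm1$. Therefore
\[
p^2\,|F(x_1)|\le(p^2-p+1)\,|F(x_1)|,
\]
and $F=0$.

(2) Adding over $s$ shows that $H$ has total sum zero. If $|H|$ attains its
maximum at $y_1$, the same computation gives
\[
0=\sum_{y\in S_\varepsilon}\bigl(\nu_1(y-y_1)-p\bigr)H(y)
 =p^2H(y_1)+\sum_{y\ne y_1}\pm H(y).
\]
The last sum has fewer than $p^2$ terms, so $H=0$.

(3) The $(y,y')$ entry of $R_sR'_t$ is the number of $x\in S_1$ with
$\Tr(xy)=s$ and $\Tr(xy')=t$. It is symmetric in $s,t$ if $y=y'$. If $y\ne y'$,
the vector $y-y'$ is not isotropic, and the reflection in it is an isometry
that preserves $S_1$ and exchanges $y$ with $y'$.
\end{proof}

\section{General levels}
\begin{coro}\label{coro:key}
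Proposition~\ref{prop:key} holds for every odd square-free $N$, and for
functions with values in any complex vector space.
\end{coro}

\begin{proof}
Composing with linear forms, we may take the values in $\CC$. By the Chinese
Remainder Theorem, the space of balanced functions, the operators $R_s$ and
$R'_s$, and the maps $F\mapsto(R_sF)_s$ and $H\mapsto(R'_sH)_s$ are the tensor
products of their analogues for the primes $p\mid N$. A tensor product of
injective linear maps is injective.
\end{proof}

\subsection{Moduli interpretation}
Consider triples $(A,C,x)$, where $A$ is an elliptic curve, $C\subset A$ is a
cyclic subgroup of order $m$, and $x\in\End(A[N])$ has trace zero and square
$\delta$. Let $X_\delta/\QQ$ be their compactified coarse moduli curve, a
quotient of the modular curve of full level $Nm$ (see \cite{KM}). For $z$ in
the upper half plane and $x\in S_\delta$, put
\[
[z,x]=\bigl(\CC/\langle1,z\rangle,\ \langle1/m\rangle,\ x\bigr),
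\]
where $x$ acts on the $N$-torsion through the basis $(1/N,-z/N)$. Let
$\gamma=\mat abcd\in\Gamma_0(m)$. Multiplication by $cz+d$ is an isomorphism
$\CC/\langle1,\gamma z\rangle\to\CC/\langle1,z\rangle$ with matrix
$\gamma^{-1}$ in these bases, so
\begin{equation}\label{eq:gamma}
[\gamma z,x]=[z,\gamma^{-1}x\gamma].
\end{equation}
The set $S_\delta$ is a conjugacy class of $\GL_2(\ZZ/N)$, and the determinant
is surjective on the centralizer of each of its elements. Since $\Gamma_0(m)$
maps onto $\SL_2(\ZZ/N)$, it acts transitively on $S_\delta$. Thus for any one
$x$, the map $z\mapsto[z,x]$ identifies $X_\delta(\CC)$ with the modular curve
of the stabilizer of $x$. We fix
\[
x_0=\mat{1}{0}{0}{-1}\in S_1,\qquad
y_0=\mat{0}{-1}{-\varepsilon}{0}\in S_\varepsilon.
\]
The stabilizer of $y_0$ is the Cartan non-split group
$\Gamma^\varepsilon_{ns}(N,m)$, defined in $\Gamma_0(m)$ by $a\equiv d$ and
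$c\equiv\varepsilon b$ modulo $N$. So $X_\varepsilon=X^\varepsilon_{ns}(N,m)$.

To a point $(A,C,x)$ of $X_1$ we attach the isogeny
\begin{equation}\label{eq:chain}
A/L_-(x)\longrightarrow A\longrightarrow A/(L_+(x)+C),
\end{equation}
whose first arrow is dual to the quotient map. For $[z,x_0]$ its source is
$\CC/\langle1,z/N\rangle$ and its kernel is $\langle1/(N^2m)\rangle$. We get a
morphism $X_1\to X_0(N^2m)$ over $\QQ$ with $[z,x_0]\mapsto z/N$. It is an
isomorphism, because $\diag(N,1)$ conjugates $\Gamma_0(N^2m)$ onto the
stabilizer of $x_0$. From now on we identify the two curves.

\subsection{Modular forms and Hecke operators}
An isogeny of degree prime to $N$ identifies the $N$-torsion of its source and
target, and so transports $x$. For a prime $\ell\nmid N$, define on $X_\delta$
\[
T_\ell(A,C,x)=\sum_D\bigl(A/D,(C+D)/D,x\bigr),\qquad
W(A,C,x)=\bigl(A/C,A[m]/C,-x\bigr),
\]
where $D$ runs over the subgroups of order $\ell$ not contained in $C$. They
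commute if $\ell\nmid m$. On $X_0(N^2m)$, the first is the usual Hecke
correspondence. The second replaces \eqref{eq:chain} by its dual, so it is the
Fricke involution. Define also
\[
\rho_s(A,C,y)=\sum_{\Tr(xy)=s}(A,C,x),\qquad
\rho'_s(A,C,x)=\sum_{\Tr(xy)=s}(A,C,y),
\]
from $X_\varepsilon$ to $X_1$ and from $X_1$ to $X_\varepsilon$ respectively.
These correspondences are defined over $\QQ$, as they come from the two
forgetful maps on the curve of quadruples $(A,C,x,y)$ with $\Tr(xy)=s$. The
number $\Tr(xy)$ does not change if we transport $x$ and $y$, or if we change
the sign of both. Hence \emph{$\rho_s$ and $\rho'_s$ commute with $W$ and with
every $T_\ell$}.

Put $q=e^{2\pi iz/N}$ and $\xi=e^{2\pi i/N}$. If $\eta$ is a holomorphic
differential on $X_\delta$, write $\eta_x\,dq/q$ for its pull-back under
$z\mapsto[z,x]$. We regard $\eta$ as the function $x\mapsto\eta_x$ on
$S_\delta$, whose values are cusp forms of weight $2$. In these terms
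\begin{equation}\label{eq:dictionary}
\rho_s^*=R_s,\qquad(\rho'_s)^*=R'_s,\qquad
\eta_x|\gamma=\eta_{\gamma^{-1}x\gamma}\quad(\gamma\in\Gamma_0(m)).
\end{equation}
For $k\in(\ZZ/N)^\times$ let $x^{(k)}=\diag(k,1)\,x\,\diag(k,1)^{-1}$. Let
$\sigma_k$ be the automorphism $\xi\mapsto\xi^k$ of $\QQ(\xi)$, acting on power
series through their coefficients. (It is called $\sigma_{k^{-1}}$ in
\cite{KP}.)

\begin{lemma}\label{lemma:tate}
\leavevmode
\begin{enumerate}
\item If $\eta$ is defined over $\QQ$, then $\eta_x\in\QQ(\xi)[[q]]$ and
$\sigma_k(\eta_x)=\eta_{x^{(k)}}$.
\item For a prime $\ell\nmid N$, omitting the first term if $\ell\mid m$,
\[
T_\ell[z,x]=[\ell z,x^{(\ell)}]
 +\sum_{j=0}^{\ell-1}\Bigl[\frac{z+Nj}{\ell},\,x^{(1/\ell)}\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exponential map turns $[z,x]$ into the Tate curve
$\mathbb{G}_m/q^{N\ZZ}$, with the subgroup $\mu_m$ and with $x$ written in the
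basis $(\xi,q^{-1})$. This is a point of $X_\delta$ over $\QQ(\xi)((q))$, along
which $\eta$ pulls back to $\eta_x\,dq/q$. The curve and the subgroup are
defined over $\QQ((q))$, and $\sigma_k$ acts on the basis by $\diag(k,1)$.

(2) The isogenies in question are multiplication by $\ell$ onto
$\CC/\langle1,\ell z\rangle$ and the natural maps onto
$\CC/\langle1,(z+Nj)/\ell\rangle$. Their matrices on the $N$-torsion are
$\diag(\ell,1)$ and $\diag(1,\ell)$.
\end{proof}

\subsection{The modular parametrization}
By the modularity theorem \cite{BCDT} there are a newform
$g=\sum a_ne^{2\pi inz}$ of level $N^2m$, a morphism $\pi:X_0(N^2m)\to E$ over
$\QQ$ with $\pi(\infty)=0$, and an invariant differential $\omega$ on $E/\QQ$,
such that
\[
f:=\pi^*\omega=2\pi i\,g(z)\,dz.
\]
As a differential on $X_1$ it has $f_{x_0}=g(z/N)=\sum a_nq^n$. We extend maps
to $E$ additively to divisors. Then $\pi\circ T_\ell=a_\ell\pi$ for all
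$\ell\nmid N$, since both sides have the same differential and vanish at
$\infty$. We need three facts about newforms (see \cite{Li} or
\cite[Chapter 5]{DS}).
\begin{itemize}
\item[(N1)] A non-zero common eigenspace in $S_2(\Gamma_0(M),\psi)$ of the
$T_\ell$ with $\ell\nmid M$ has as a basis the forms $h(dz)$, $d\mid M/M_h$,
for a unique newform $h$, whose level $M_h$ divides $M$.
\item[(N2)] For $p\mid N$, the trace of $f$ along each of the two degeneracy
maps $X_0(N^2m)\to X_0(N^2m/p)$ is zero.
\item[(N3)] $W^*f=-\sign(E)f$, where $\sign(E)$ is the root number of $E/\QQ$.
\end{itemize}
Let $\Eig_\delta$ be the space of holomorphic differentials $\eta$ on
$X_\delta(\CC)$ with $T_\ell^*\eta=a_\ell\eta$ for all $\ell\nmid Nm$. By (N1),
$\Eig_1=\CC f$.

\begin{definition}
A \emph{parametrization} is a non-constant morphism $\Phi:X_\varepsilon\to E$
over $\QQ$ such that $\Phi\circ T_\ell=a_\ell\Phi$ for all primes
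$\ell\nmid Nm$.
\end{definition}

\begin{thm}\label{thm:param}
\leavevmode
\begin{enumerate}
\item For some $s\in\ZZ/N$, the map
\[
\Phi_s(A,C,y)=\sum_{\Tr(xy)=s}\pi(A,C,x)
\]
is a parametrization.
\item For such an $s$, the map $R'_s:\Eig_\varepsilon\to\Eig_1$ is injective,
and $\Eig_\varepsilon$ is the line spanned by $\Phi_s^*\omega$.
\item For every parametrization $\Phi$, the map $\Phi\circ W+\sign(E)\Phi$ is
constant, and its value is a torsion point.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Each $\Phi_s=\pi\circ\rho_s$ is defined over $\QQ$ and satisfies
$\Phi_s\circ T_\ell=a_\ell\Phi_s$ for all $\ell\nmid N$. Moreover
$\Phi_s^*\omega=R_sf$. The two degeneracy maps at $p$ have degree $p$, and
remove a $p$-isogeny from one end of \eqref{eq:chain}. In other words, they
forget the $p$-part of $L_+(x)$ or of $L_-(x)$. So (N2) says that $f$ is
balanced, and $R_sf\ne0$ for some $s$ by Corollary~\ref{coro:key}.

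(2) Every $R'_t$ maps $\Eig_\varepsilon$ into $\Eig_1=\CC f$, where $R_s$ is
injective. Let $\eta\in\Eig_\varepsilon$ satisfy $R'_s\eta=0$. For every $t$ we
have $R_sR'_t\eta=R_tR'_s\eta=0$, hence $R'_t\eta=0$. By
Corollary~\ref{coro:key}, $\eta=0$. So $\Eig_\varepsilon$ has dimension at most
one, and it contains $R_sf\neq0$.

(3) By (2), $\Phi^*\omega$ is a multiple of $R_sf$, and
$W^*R_sf=R_sW^*f=-\sign(E)R_sf$. So the map has zero differential, and is equal
to a constant $c$. Composing it with $T_\ell$ for some $\ell\nmid Nm$ gives
$(\ell+1)c=a_\ell c$, and $\ell+1-a_\ell=\#E(\FF_\ell)\ne0$.
\end{proof}

\begin{rem}
The map of \cite{KP} sends $P$ to the image of
$\sum_k\bigl((P)-(\sigma_k\infty)\bigr)$ in the optimal quotient of
$\Jac(X_\varepsilon)$ attached to $g$. By Lemma~\ref{lemma:tate} and its proof,
the conjugates of $\infty$ are the cusps $[\infty,y_0^{(k)}]$, and $T_\ell$
multiplies their sum by $\ell+1$ if $\ell\nmid Nm$. So that map is a
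parametrization of the optimal quotient in our sense, and our results apply to
it.
\end{rem}

\subsection{Fourier expansions}
Fix $s$ as in Theorem~\ref{thm:param}, let $\eta=\Phi_s^*\omega$, and put
\[
G=\eta_{y_0}=\sum_{n\ge1}b_nq^n.
\]
Up to a scalar, this is the only form in $S_2(\Gamma^\varepsilon_{ns}(N,m))$
with the eigenvalues of $g$. Following \cite{KP}, we call a form $G'$ in this
space \emph{rational} if $G'|\gamma\in\QQ(\xi)[[q]]$ for all
$\gamma\in\Gamma_0(m)$, and $G'|\gamma=\sigma_k(G')$ whenever
$\gamma\diag(k,1)$ commutes with $y_0$ modulo $N$. Such a $\gamma$ exists for
each $k$, since the centralizer of $y_0$ has elements of every determinant.

For a character $\chi$ modulo $N$, the twist
$g\otimes\chi=\sum\chi(n)a_ne^{2\pi inz}$ is an eigenform in
$S_2(\Gamma_0(N^2m),\chi^2)$ with eigenvalues $\chi(\ell)a_\ell$
\cite[Proposition 3.64]{Sh}. Let $h_\chi$ be the newform that (N1) attaches to
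it, and $M_\chi$ its level. If $M_\chi=N^2m$, then $h_\chi=g\otimes\chi$.

\begin{thm}\label{thm:fourier}
\leavevmode
\begin{enumerate}
\item The form $G$ is rational, and $cG$ is rational only for $c\in\QQ$.
\item We have $b_1\ne0$. Thus the normalized eigenform $G/b_1$ exists and has
coefficients in $\QQ(\xi)$.
\item If $n$ is prime to $N$ and $r$ divides a power of $N$, then
$b_{nr}=a_n\sigma_n(b_r)$.
\item The form $G(Nz)$ is a linear combination of the forms $h_\chi(dz)$, where
$\chi$ runs over the characters modulo $N$ and $d\mid N^2m/M_\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The differential $\eta$ is defined over $\QQ$. If $\gamma\diag(k,1)$
commutes with $y_0$, then $\gamma^{-1}y_0\gamma=y_0^{(k)}$. So $G$ is rational
by \eqref{eq:dictionary} and Lemma~\ref{lemma:tate}(1). If $cG$ is rational
too, then $c$ lies in $\QQ(\xi)$ and is fixed by every $\sigma_k$.

(2) By Theorem~\ref{thm:param}(2), $R'_s\eta$ is a non-zero multiple of $f$.
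Since $f_{x_0}=q+\cdots$, some $\eta_y$ has a non-zero coefficient of $q$. Let
$e$ be the first basis vector. All $y\in S_\varepsilon$ have the same matrix in
the basis $(e,ye)$, so they are conjugate under upper triangular matrices.
Conjugating $y$ by $\diag(k,1)$ applies $\sigma_k$ to the coefficient of $q$,
and conjugating by $\mat1101$ multiplies it by $\xi^{\pm1}$. So this coefficient
is non-zero for every $y$.

(3) We have $T_\ell^*\eta=a_\ell\eta$ for every $\ell\nmid N$. By
Lemma~\ref{lemma:tate}, the coefficient of $q^n$ in $(T_\ell^*\eta)_{y_0}$ is
$\ell\sigma_\ell(b_{n/\ell})+\sigma_\ell^{-1}(b_{n\ell})$. Hence
\begin{equation}\label{eq:recursion}
b_{n\ell}+\ell\,\sigma_\ell^2(b_{n/\ell})=a_\ell\,\sigma_\ell(b_n),
\end{equation}
where the term in $b_{n/\ell}$ is omitted if $\ell\nmid n$ or $\ell\mid m$.
With the same convention, the numbers $c_n=\sigma_n^{-1}(b_{nr})$, for $n$
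prime to $N$, satisfy $c_{n\ell}+\ell c_{n/\ell}=a_\ell c_n$. This is the
recursion of the $a_n$, so $c_n=a_nc_1$.

(4) We have $G(Nz)=\sum_\chi G_\chi(z)$, where
\[
G_\chi(z)=\frac1{\varphi(N)}\sum_{k\in(\ZZ/N)^\times}
 \bar\chi(k)\,(\sigma_kG)(Nz).
\]
Let $\gamma=\mat abcd\in\Gamma_0(N^2m)$. Its conjugate
$\mat{a}{Nb}{c/N}{d}$ lies in $\Gamma_0(m)$ and is congruent to
$\diag(d^{-1},d)$ modulo $N$. By \eqref{eq:dictionary}, $\gamma$ sends
$\eta_y(Nz)$ to $\eta_{y^{(d^2)}}(Nz)$, and so it sends $(\sigma_kG)(Nz)$ to
$(\sigma_{kd^2}G)(Nz)$. Thus $G_\chi\in S_2(\Gamma_0(N^2m),\chi^2)$. Applying
$\sum_k\bar\chi(k)\sigma_k$ to \eqref{eq:recursion} shows that its coefficients
$b^\chi_n$ satisfy
\[
b^\chi_{n\ell}+\ell\chi(\ell)^2\,b^\chi_{n/\ell}=\chi(\ell)a_\ell\,b^\chi_n
\qquad(\ell\nmid Nm).
\]
The left side is the $n$-th coefficient of $T_\ell G_\chi$, for the classical
operator $T_\ell$. So $G_\chi$ lies in the eigenspace of $g\otimes\chi$, and
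(N1) applies.
\end{proof}

\begin{rem}\label{rem:types}
Let $N=p$ and $m=1$, so that $M_\chi$ is $p^2$ or $p$. In the second case the
$p$-th coefficient of $h_\chi$ is non-zero \cite[Theorem 3]{Li}, while that of
$g\otimes\chi$ vanishes, so these two forms span the eigenspace. Hence $G(pz)$
is a combination of the twists $g\otimes\chi$ and of the $h_\chi$ of level $p$.
The latter are none, one, or a conjugate pair, according as $g$ is
supercuspidal, Steinberg or principal series at $p$. This is
\cite[Theorem 1.13]{KP}.

For general levels, item (4) is \cite[Theorem 2.2]{KP} with the auxiliary
eigenforms named. That statement also asks an auxiliary form of level $N_im$ to
have a character modulo $N^2/N_i$. We drop this clause, because the character
$\chi^2$ of $h_\chi$ can be ramified at a prime where twisting does not lower
the level.
\end{rem}

\section{Heegner points}
Let $K\subset\CC$ satisfy the Cartan-Heegner hypothesis. In this section the
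positive integer $n$ and the prime $\ell$ are prime to $Nm\Disc(K)$. Let
$\Om_n$ be the order of conductor $n$, let $K_n$ be its ring class field, and
put $u_n=\#\Om_n^\times/2$. Thus $u_n=1$, unless $n=1$ and $K$ is
$\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$. The lattices in $K$ with multiplier ring
$\Om_n$ are the $t\Om_n$, for $t$ in the group $\widehat K^\times$ of finite
ideles, and
$\Gal(K_n/K)=\widehat K^\times/K^\times\widehat{\Om}_n^\times$.

\subsection{Moduli interpretation}
Since the primes of $m$ split, we can fix an ideal $\mm$ with
$\Om_1/\mm\cong\ZZ/m$. Since $\Om_1/N=\prod_{p\mid N}\FF_{p^2}$, we can fix
$\alpha\in\Om_1/N$ with $\alpha^2=\varepsilon$, and then $\bar\alpha=-\alpha$.
Let $\Lambda\subset K$ be a lattice with multiplier ring $\Om_n$. The
$Nm$-torsion of $A_\Lambda=\CC/\Lambda$ is free of rank one over
$\Om_n/Nm=\Om_1/Nm$, so we get a point
\[
Q(\Lambda)=(A_\Lambda,A_\Lambda[\mm],\alpha)\in X_\varepsilon(\CC),
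\]
which depends only on the homothety class of $\Lambda$. As $\mm$, $\alpha$ and
$\Lambda$ vary, these are the \emph{Heegner points} of conductor $n$. An ideal
of $\Om_1$ prime to $n$ acts on $\Lambda$ through its intersection with
$\Om_n$.

Let $\sigma\in\Aut(\CC/K)$ act on $K^{ab}$ as the Artin symbol of
$t\in\widehat K^\times$. The main theorem of complex multiplication
\cite[Theorem 5.4]{Sh} gives an $\Om_n$-linear isomorphism
$A_\Lambda^\sigma\cong A_{t^{-1}\Lambda}$. Our level structure is defined by
the action of $\Om_n$ alone, so
\begin{equation}\label{eq:cm}
Q(\Lambda)^\sigma=Q(t^{-1}\Lambda).
\end{equation}
Hence, for fixed $\mm$ and $\alpha$, the points of conductor $n$ are defined
over $K_n$ and form one orbit under $\Gal(K_n/K)$.

\subsection{Heegner systems}
\begin{thm}\label{thm:heegner}
Let $\Phi$ be any parametrization and let $t\in\widehat K^\times$. The points
$P_n=\Phi(Q(t\Om_n))\in E(K_n)$ form a Heegner system, that is:
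\begin{enumerate}
\item Writing $\sigma_\lambda$ for the Frobenius element of $\lambda$,
\[
u_n\Tr_{K_{n\ell}/K_n}P_{n\ell}=
\begin{cases}
a_\ell P_n&\text{if $\ell\nmid n$ is inert in $K$,}\\
(a_\ell-\sigma_\lambda-\sigma_\lambda^{-1})P_n
 &\text{if $\ell\nmid n$ splits as $\lambda\bar\lambda$,}\\
a_\ell P_n-P_{n/\ell}&\text{if $\ell\mid n$.}
\end{cases}
\]
\item For some $\sigma\in\Gal(K_n/K)$, the complex conjugate of $P_n$ satisfies
\[
\overline{P_n}\equiv-\sign(E)\,P_n^\sigma\pmod{E(K_n)_{\mathrm{tors}}}.
\]
\end{enumerate}
\end{thm}

Since $\mm$, $\alpha$ and $t$ are arbitrary, the image of every Heegner point
belongs to such a system.

\begin{proof}
(1) Put $\Lambda=t\Om_n$ and $B=\Om_n/\ell\Om_n$. Multiplication by $\ell$
takes the lattices containing $\Lambda$ with index $\ell$ to the sublattices
$\Lambda'$ of index $\ell$, so $T_\ell Q(\Lambda)=\sum_{\Lambda'}Q(\Lambda')$.
These sublattices correspond to the lines in $\Lambda/\ell\Lambda\cong B$. As
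$\Om_{n\ell}=\ZZ+\ell\Om_n$, the line $\FF_\ell$ gives $t\Om_{n\ell}$.

The lines spanned by units are permuted simply transitively by
$B^\times/\FF_\ell^\times=\widehat{\Om}_n^\times/\widehat{\Om}_{n\ell}^\times$.
This group maps onto $\Gal(K_{n\ell}/K_n)$ with kernel
$\Om_n^\times/\Om_{n\ell}^\times$, of order $u_n$. By \eqref{eq:cm}, these
lines contribute $u_n\Tr_{K_{n\ell}/K_n}Q(t\Om_{n\ell})$ to the sum.

The other lines are the non-zero proper ideals of $B$. If $\ell\nmid n$ is
inert there is none. If $\ell\nmid n$ splits there are two, giving
$\lambda\Lambda$ and $\bar\lambda\Lambda=\ell\lambda^{-1}\Lambda$, and they
contribute $(\sigma_\lambda^{-1}+\sigma_\lambda)Q(\Lambda)$. If $\ell\mid n$,
then $B\cong\FF_\ell[T]/(T^2)$ has one, giving $\ell t\Om_{n/\ell}$, and it
contributes $Q(t\Om_{n/\ell})$. Now apply $\Phi$ and use
$\Phi\circ T_\ell=a_\ell\Phi$.

(2) The quotient of $A_{\mm\bar\Lambda}$ by its $\mm$-torsion is
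$A_{\bar\Lambda}$, and the $m$-torsion maps onto $A_{\bar\Lambda}[\bar\mm]$.
Therefore
\[
\overline{Q(\Lambda)}=(A_{\bar\Lambda},A_{\bar\Lambda}[\bar\mm],-\alpha)
 =W\,Q(\mm\bar\Lambda).
\]
By \eqref{eq:cm}, $Q(\mm\bar\Lambda)=Q(\Lambda)^\sigma$ for some
$\sigma\in\Gal(K_n/K)$. Apply $\Phi$ and use Theorem~\ref{thm:param}(3).
\end{proof}

This completes the proof of the main result. Its arithmetic consequences come
from two deep theorems, which we only quote.

\begin{coro}\label{coro:bsd}
Let $P_K=\Tr_{K_1/K}P_1$. Then $P_K$ has infinite order if and only if
$L'(E/K,1)\ne0$. If this holds and $E$ has no complex multiplication, then
$E(K)$ has rank one and the Shafarevich-Tate group of $E/K$ is finite.
\end{coro}

\begin{proof}
Let $\kappa$ be the Hodge class of $X_\varepsilon$, a rational divisor class of
degree one with $T_\ell\kappa=(\ell+1)\kappa$. By Zhang's formula
\cite[Theorem 6.1]{Zh}, $L'(E/K,1)$ is a non-zero multiple of the
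N\'eron-Tate height of the $g$-isotypic component of
$\Tr_{K_1/K}(Q(\Om_1)-\kappa)$. The map $\Phi$ kills $\kappa$ up to torsion,
because $a_\ell\neq\ell+1$. By Theorem~\ref{thm:param}(2), it induces an
isogeny from the $g$-isotypic quotient of $\Jac(X_\varepsilon)$ to $E$. This
gives the first claim. The second is Kolyvagin's theorem for a Heegner system
with $P_K$ of infinite order \cite[Theorem 10.1]{Dar}; see
\cite[Theorem 3.2]{Nek} for a version that covers $u_1>1$.
\end{proof}

\begin{rem}\label{rem:units}
Theorem~\ref{thm:heegner} is \cite[Proposition 3.4]{KP}, where the factor $u_n$
is not printed. It is needed for the two exceptional fields: for $\ell$ inert,
$T_\ell$ has degree $\ell+1$ whereas $[K_\ell:K_1]=(\ell+1)/u_1$.
Corollary~\ref{coro:bsd} is \cite[Theorems 3.6 and 3.7]{KP}. The second of
these is printed with $P_1$, but Zhang's formula concerns its trace $P_K$.
\end{rem}

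\section{Computational remarks}
For each $x\in S_1$ with $\Tr(xy_0)=s$, choose $\gamma_x\in\Gamma_0(m)$ with
$\gamma_x^{-1}x_0\gamma_x=x$. By \eqref{eq:gamma},
\[
\Phi_s([z,y_0])=\sum_x\pi\Bigl(\frac{\gamma_xz}{N}\Bigr),\qquad
G=\sum_xf_{x_0}|\gamma_x,\qquad f_{x_0}(z)=g(z/N).
\]
These sums have $\prod_{p\mid N}(p+1)$ terms. Indeed, by
Lemma~\ref{lemma:count}(3), modulo $p$ the function $\Tr(xy_0)$ takes each
value once on each of the $p+1$ sets where $L_+(x)$ is fixed. So the Heegner
points can be evaluated from the coefficients of $g$ alone, without solving a
linear system or finding local types.

The proof does not say which $s$ works. There are $N$ candidates, and by
Theorem~\ref{thm:fourier}(2) a candidate works exactly when the second sum has
a non-zero coefficient of $q$.

\end{document}
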